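\documentclass[11pt]{article}

\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\jb}[1]{\langle #1 \rangle}
\newcommand{\tV}{\widetilde{V}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{A Short Proof of Decay and Scattering for the Klein-Gordon-Schr\"{o}dinger system}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of a theorem of C.~You: small, smooth and localized solutions of the three dimensional Klein-Gordon-Schr\"{o}dinger system are global, decay at the linear rates in $L^{3+}$ and $L^{6-}$, and scatter. The proof needs no analysis of resonant sets and no bilinear Fourier multipliers. After an explicit normal form, both unknowns are absolutely convergent superpositions of free waves. The product of two free waves obeys an improved dispersive estimate, which follows from a Gaussian identity and van der Corput's lemma. The required number of derivatives drops from $4000$ to $200$.
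\end{abstract}

\tableofcontents

\section{Introduction}

This paper concerns small solutions of the Klein-Gordon-Schr\"{o}dinger system
\begin{equation}\label{eq:KGS}
\begin{cases}
i\partial_t u + \Delta u = vu, \\
(\partial_t^2 - \Delta + 1) v = \pm |u|^2, \\
(u, v, \partial_t v)|_{t=0} = (u_0, v_0, v_1)
\end{cases}
\end{equation}
on $[0,\infty) \times \RR^3$. It describes the Yukawa coupling of a complex nucleon field $u$ to a real meson field $v$. A connection with plasma oscillations in the Hartree equation is explained in \cite{You}.

Global strong solutions were constructed by Baillon and Chadam \cite{BC}, and global solutions of low regularity in \cite{CHT, Pecher}. These results do not describe the behavior at infinity. Scattering for small data was obtained in weak Lebesgue spaces by Banquet, Ferreira and Villamizar-Roa \cite{BFV}. You \cite{You} proved decay and scattering in Sobolev spaces for small, smooth and localized data. More recently, Borges and Chan \cite{BoCh} proved scattering for small radial data of low regularity, using radial Strichartz and bilinear restriction estimates. Their theorem needs no localization, but it does not cover nonradial data or give decay rates.

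The difficulty is that the quadratic power is the Strauss exponent in three dimensions \cite{Strauss}. To close the estimates one needs the linear decay rate of $u$ in $L^p$ for some $p>3$. Let $1/p+1/q=1/2$. Even if $v$ decays at the linear rate, the dispersive estimate and H\"older's inequality give only
\begin{equation}\label{eq:naive}
\| e^{i(t-s)\Delta}(vu)(s) \|_{L^p}
\lesssim (t-s)^{-3/q} \|u(s)\|_{L^2} \|v(s)\|_{L^q}
\lesssim (t-s)^{-3/q} s^{-3/p},
\end{equation}
and $s^{-3/p}$ is not integrable at infinity.

The proof in \cite{You}, which is the only proof of that theorem known to us, overcomes this by the method of space-time resonances \cite{GMS, GNT}, in the form developed by Germain \cite{Germain}. It locates a two dimensional resonant set, checks that the resonances are separated, and builds time dependent cutoffs around the resonant sets. It then estimates eight families of bilinear multipliers within a bootstrap on eight norms. We show that this analysis can be replaced by a single estimate for two free waves.

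\subsection{Main result}

Given $0<\delta\le 1/100$, we set
\begin{equation}\label{eq:exponents}
\frac1p = \frac13-\delta, \qquad \frac1q = \frac16+\delta, \qquad
\alpha = \frac12+3\delta, \qquad \beta = 1-3\delta .
\end{equation}

\begin{theorem}\label{thm:main}
Let $0<\delta\le 1/100$ and $N\ge 2/\delta$. Suppose that
\[
\epsilon_0 := \|u_0\|_{H^N} + \|xu_0\|_{H^1} + \|v_0\|_{H^N} + \|v_1\|_{H^{N-1}} + \|xv_0\|_{H^4} + \|xv_1\|_{H^3}
\]
is small enough, depending on $N$ and $\delta$. Then \eqref{eq:KGS} has a unique solution with $(u,v,\partial_t v)\in C([0,\infty);H^N\times H^N\times H^{N-1})$. For all $t\ge0$,
\begin{equation}\label{eq:decay}
\|u(t)\|_{W^{1,p}} \lesssim \epsilon_0 \jb{t}^{-1/2-3\delta}, \qquad
\|v(t)\|_{W^{1,q}} \lesssim \epsilon_0 \jb{t}^{-1+3\delta}.
\end{equation}
There are also a free Schr\"odinger wave $u_\infty$ and a free Klein-Gordon wave $v_\infty$ such that, for all $t\ge 0$,
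\begin{equation}\label{eq:scattering}
\|(u-u_\infty)(t)\|_{H^N} + \|(v-v_\infty)(t)\|_{H^N} + \|\partial_t(v-v_\infty)(t)\|_{H^{N-1}}
\lesssim \epsilon_0^2 \jb{t}^{-3\delta/2}.
\end{equation}
\end{theorem}

This contains the main theorem of \cite{You}, namely \cite[Theorem 1.1]{You}. There $N\ge4000$, and our $\delta$ is called $\delta_1$. The value $\delta_1=2.2\times10^{-3}$ chosen there is allowed here, and $\delta=1/100$ allows every $N\ge200$. We do not treat the variant \cite[Theorem 1.2]{You} for more general dispersion relations, since Lemma \ref{lem:vdc} uses the third derivative of $\sqrt{1+r^2}$.

The proof rests on two observations. First, $v\mp(1-\Delta)^{-2/2}|u|^2$ solves a Klein-Gordon equation driven by time derivatives of $|u|^2$, and $\partial_t|u|^2$ is integrable in time in $W^{2,q'}$. So, up to a rapidly decaying term, $v$ is an absolutely convergent superposition of free waves. By Duhamel's formula the same is true of $u$, with data in $L^{8/5}$. Second, for a product of two free waves, \eqref{eq:naive} can be improved by the factor $s^{-1/24}$. This is Proposition \ref{prop:bilinear}. It involves no weights and no integration in time, so it passes to superpositions by Minkowski's inequality.

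Several ingredients come from earlier work. The exponents \eqref{eq:exponents}, the use of dual Strichartz estimates for the $H^N$ bounds, the growth rate $t^{1/2}$ of the weighted norm, and the use of a high Sobolev norm to absorb losses of derivatives are taken from \cite{You}. Normal forms for Klein-Gordon equations are due to Shatah \cite{Shatah}. The gain of $t^{-1}$ in derivatives of $|u|^2$ is the null gauge structure of Tsutsumi \cite{Tsutsumi}; see \cite{HPS} for a related structure in the Zakharov system. Estimating a potential together with the two propagators on either side of it goes back to Journ\'e, Soffer and Sogge \cite{JSS}, and the kernel formula \eqref{eq:kernel} is a classical Gaussian computation. Dispersive estimates for the interaction of two free waves were studied by Bernicot and Germain \cite{BG}, in weighted spaces and through space-time resonances. Our contribution is Proposition \ref{prop:bilinear} and the reduction of the theorem to it.

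\subsection{Organization of the paper}

Section \ref{sec:prelim} contains the normal form, the standard tools and the bilinear estimate. Section \ref{sec:scheme} reduces Theorem \ref{thm:main} to a bootstrap on four unweighted norms. The bootstrap is closed for $u$ in Section \ref{sec:S} and for $v$ in Section \ref{sec:KG}.

\section{Preliminaries}\label{sec:prelim}

We write $\jb{x}=(1+|x|^2)^{1/2}$, $\Lambda=(1-\Delta)^{1/2}$ and $\|f\|_{W^{k,r}}=\|\Lambda^k f\|_{L^r}$ for $k\in\RR$ and $1<r<\infty$. Implicit constants depend only on $N$, $\delta$ and the exponents involved. The exponents \eqref{eq:exponents} satisfy $3<p<q<6$ and
\[
\frac1p+\frac1q=\frac12, \qquad
\alpha=3\Big(\frac12-\frac1p\Big), \qquad
\beta=3\Big(\frac12-\frac1q\Big), \qquad
\alpha+\beta=\frac32 .
\]

\subsection{Setup}

Let $\rho=|u|^2$ and $V=v-i\Lambda^{-1}\partial_t v$. Then $v=\Re V$ and $\partial_t v=-\Lambda\Im V$, and \eqref{eq:KGS} is equivalent to
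\begin{align}
u(t) &= e^{it\Delta}u_0 - i\int_0^t e^{i(t-s)\Delta}(vu)(s)\,ds, \label{eq:duh-u}\\
V(t) &= e^{it\Lambda}V_0 \mp i\int_0^t e^{i(t-s)\Lambda}\Lambda^{-1}\rho(s)\,ds, \label{eq:duh-V}
\end{align}
where $V_0=v_0-i\Lambda^{-1}v_1$. Since $-ie^{i(t-s)\Lambda}\Lambda^{-1}=\partial_s (e^{i(t-s)\Lambda}\Lambda^{-2})$, an integration by parts in \eqref{eq:duh-V} gives
\begin{equation}\label{eq:nf}
V=\tV\pm\Lambda^{-2}\rho, \qquad
\tV(t)=e^{it\Lambda}g_0+\int_0^t e^{i(t-s)\Lambda}g(s)\,ds,
\end{equation}
where
\[
g_0=V_0\mp\Lambda^{-2}|u_0|^2, \qquad g=\mp\Lambda^{-2}\partial_t\rho .
\]
Because $v$ is real, the density satisfies
\begin{equation}\label{eq:mass}
\partial_t\rho=-2\dv\Im(\bar u\nabla u).
\end{equation}

\subsection{Linear estimates}

We use the classical dispersive estimates
\begin{align}
\|e^{it\Delta}f\|_{L^r} &\lesssim |t|^{-3(\frac12-\frac1r)}\|f\|_{L^{r'}}, && 2\le r\le\infty, \label{eq:disp-S}\\
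\|e^{it\Lambda}f\|_{L^r} &\lesssim \jb{t}^{-3(\frac12-\frac1r)}\|f\|_{W^{2,r'}}, && 2\le r\le6. \label{eq:disp-KG}
\end{align}
For $|t|\ge1$, \eqref{eq:disp-KG} holds with any number of derivatives greater than $5(\frac12-\frac1r)$, and this number is at most $5/3$; see \cite{Brenner, DF}. For $|t|\le1$ it follows from $W^{2,r'}\subset H^1\subset L^r$.

We also use the interpolation inequality \cite[Theorem 6.4.5]{BL}
\begin{equation}\label{eq:interp}
\|f\|_{W^{(1-\theta)k_0+\theta k_1,r}} \lesssim \|f\|_{W^{k_0,r}}^{1-\theta}\|f\|_{W^{k_1,r}}^{\theta},
\qquad 0<\theta<1,\quad 1<r<\infty,
\end{equation}
and the elementary bound, obtained by splitting the integral at $t/2$,
\begin{equation}\label{eq:conv}
\int_0^t (t-s)^{-a}\jb{s}^{-b}\,ds\lesssim\jb{t}^{-a}, \qquad 0<a<1<b .
\end{equation}

The next lemma is a case of the dual Strichartz estimates.

\begin{lemma}\label{lem:strichartz}
If $0\le t_1\le t_2$ and $\|F(s)\|_{W^{N,q'}}\le\jb{s}^{-\alpha}$ on $[t_1,t_2]$, then
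\[
\Big\|\int_{t_1}^{t_2}e^{-is\Delta}F(s)\,ds\Big\|_{H^N}
+\Big\|\int_{t_1}^{t_2}e^{-is\Lambda}\Lambda^{-1}F(s)\,ds\Big\|_{H^N}
\lesssim\jb{t_1}^{-3\delta/2}.
\]
\end{lemma}

\begin{proof}
Expand the square of either norm as a double integral. By \eqref{eq:disp-S} and \eqref{eq:disp-KG}, both $e^{it\Delta}$ and $e^{it\Lambda}\Lambda^{-2}$ map $L^{q'}$ to $L^q$ with norm $\lesssim|t|^{-\beta}$. So each square is bounded by a constant times
\[
\int_{t_1}^\infty\jb{s}^{-\alpha}\int_0^s(s-s')^{-\beta}(s')^{-\alpha}\,ds'\,ds
\lesssim\int_{t_1}^\infty\jb{s}^{-\alpha}s^{-1/2}\,ds
\lesssim\jb{t_1}^{-3\delta}. \qedhere
\]
\end{proof}

A Schr\"odinger flow cannot undo all of the Klein-Gordon dispersion, because a quadratic phase has no third derivative.

\begin{lemma}\label{lem:vdc}
Uniformly in $\sigma\in\RR$ and $\tau\ne0$,
\[
\|e^{i\sigma\Delta}e^{i\tau\Lambda}\Lambda^{-4}h\|_{L^\infty}\lesssim|\tau|^{-1/3}\|h\|_{L^1}.
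\]
\end{lemma}

\begin{proof}
In polar coordinates, the convolution kernel at $x$ is
\[
\frac{1}{(2\pi)^3}\int_{\mathbb{S}^2}\int_0^\infty e^{i\phi(r)}\psi(r)\,dr\,d\omega,
\qquad \phi(r)=r\,x\cdot\omega-\sigma r^2+\tau\jb{r}, \quad \psi(r)=\frac{r^2}{\jb{r}^4}.
\]
Van der Corput's lemma \cite[Chapter VIII, \S1.2]{Stein} states that if $|\phi'''|\ge\mu>0$ on an interval $I$, then
\[
\Big|\int_I e^{i\phi}\psi\Big|\le C\mu^{-1/3}\big(\|\psi\|_{L^\infty(I)}+\|\psi'\|_{L^1(I)}\big)
\]
with an absolute constant $C$. Here $\phi'''(r)=-3\tau r\jb{r}^{-5}$, whatever $x$, $\omega$ and $\sigma$ are. The integral over $[\lambda,2\lambda]$ is therefore bounded by a constant times
\[
\big(|\tau|\lambda\jb{\lambda}^{-5}\big)^{-1/3}\lambda^2\jb{\lambda}^{-4}
=|\tau|^{-1/3}\lambda^{5/3}\jb{\lambda}^{-7/3}.
\]
This is summable over $\lambda\in2^{\mathbb{Z}}$.
\end{proof}

\subsection{Bilinear estimates}

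The Kato-Ponce inequality \cite{GO} gives, for $k\ge0$,
\begin{equation}\label{eq:KP}
\begin{aligned}
\|fh\|_{W^{k,q'}}&\lesssim\|f\|_{H^k}\|h\|_{L^p}+\|f\|_{L^p}\|h\|_{H^k},\\
\|fh\|_{W^{k,p'}}&\lesssim\|f\|_{H^k}\|h\|_{L^q}+\|f\|_{L^q}\|h\|_{H^k}.
\end{aligned}
\end{equation}
The following proposition is the main step of the paper.

\begin{proposition}\label{prop:bilinear}
Let $A=\frac{3}{16}$ and $B=\frac{41}{48}-3\delta$. For all $a,b>0$ and $\tau\ne0$,
\[
\big\|e^{ia\Delta}\big[(e^{ib\Delta}f)(e^{i\tau\Lambda}g)\big]\big\|_{L^p}
\lesssim a^{-\alpha}\,b^{-A}\,|\tau|^{-B}\,\|f\|_{L^{8/5}}\|g\|_{W^{4,q'}} .
\]
\end{proposition}

All we shall need to know about $A$ and $B$ is that
\begin{equation}\label{eq:AB}
0<A,B<1, \qquad A+B=1+\tfrac1{24}-3\delta\ge1+\delta .
\end{equation}

\begin{proof}
Put $h=\Lambda^4g$, $w=e^{i\tau\Lambda}\Lambda^{-4}h$ and $T(f,h)=e^{ia\Delta}(w\,e^{ib\Delta}f)$. The map $T$ is bounded from $L^2\times L^2$ to $L^2$. We prove two more bounds for it, in which we may take $f$ and $h$ to be Schwartz functions, and then interpolate.

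Let $K_a(x)=(4\pi ia)^{-3/2}e^{i|x|^2/4a}$ be the kernel of $e^{ia\Delta}$. Set $\sigma=\frac{ab}{a+b}$ and $m=\frac{bx+ay}{a+b}$. Completing the square gives
\[
\frac{|x-z|^2}{a}+\frac{|z-y|^2}{b}=\frac{|x-y|^2}{a+b}+\frac{|m-z|^2}{\sigma},
\]
so $K_a(x-z)K_b(z-y)=K_{a+b}(x-y)K_\sigma(m-z)$. Multiplying by $w(z)f(y)$ and integrating, we obtain
\begin{equation}\label{eq:kernel}
T(f,h)(x)=\int_{\RR^3}K_{a+b}(x-y)\,(e^{i\sigma\Delta}w)\Big(\frac{bx+ay}{a+b}\Big)f(y)\,dy .
\end{equation}
Since $|K_{a+b}|\le a^{-3/2}$, Lemma \ref{lem:vdc} yields
\begin{equation}\label{eq:end1}
\|T(f,h)\|_{L^\infty}\lesssim a^{-3/2}|\tau|^{-1/3}\|f\|_{L^1}\|h\|_{L^1}.
\end{equation}

Next let $p_0=7p/8$ and $q_0=7q/8$. Both lie in $[2,6]$, and $1/p_0+1/q_0=4/7$, that is, $1/p_0'=3/7+1/q_0$. By \eqref{eq:disp-S}, H\"older's inequality and \eqref{eq:disp-KG},
\begin{equation}\label{eq:end0}
\begin{aligned}
\|T(f,h)\|_{L^{p_0}}
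&\lesssim a^{-\frac32+\frac3{p_0}}\|e^{ib\Delta}f\|_{L^{7/3}}\|w\|_{L^{q_0}}\\
&\lesssim a^{-\frac32+\frac3{p_0}}\,b^{-\frac3{14}}\,|\tau|^{-\frac32+\frac3{q_0}}\|f\|_{L^{7/4}}\|h\|_{L^{q_0'}} .
\end{aligned}
\end{equation}

We apply the bilinear Riesz-Thorin theorem \cite[\S4.4]{BL}, with weight $7/8$ on \eqref{eq:end0} and $1/8$ on \eqref{eq:end1}. The identities
\[
\frac78\cdot\frac47+\frac18=\frac58, \qquad
\frac78\cdot\frac1{q_0'}+\frac18=\frac1{q'}, \qquad
\frac78\cdot\frac1{p_0}=\frac1p
\]
show that $T$ maps $L^{8/5}\times L^{q'}$ to $L^p$. The resulting powers of $a^{-1}$, $b^{-1}$ and $|\tau|^{-1}$ are
\[
\frac{21}{16}-\frac3p+\frac3{16}=\alpha, \qquad
\frac78\cdot\frac3{14}=A, \qquad
\frac{21}{16}-\frac3q+\frac1{24}=B . \qedhere
\]
\end{proof}

\section{Nonlinear iterative scheme}\label{sec:scheme}

Since $H^N$ is an algebra, a contraction argument for \eqref{eq:duh-u}--\eqref{eq:duh-V} gives a unique maximal solution $(u,V)\in C([0,T_*);H^N\times H^N)$. If $T_*<\infty$, its norm is unbounded. For $T<T_*$ let
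\[
Z(T)=\sup_{0\le t\le T}\Big\{\|u(t)\|_{H^N}+\|V(t)\|_{H^N}
+\jb{t}^{\alpha}\|u(t)\|_{W^{1,p}}+\jb{t}^{\beta}\|V(t)\|_{W^{1,q}}\Big\}.
\]
By Sobolev embedding, $Z$ is continuous and $Z(0)\lesssim\epsilon_0$. Our bootstrap assumption is
\begin{equation}\label{eq:boot}
Z(T)\le\epsilon, \qquad\text{where}\quad \epsilon_0\le\epsilon\le1 .
\end{equation}
Propositions \ref{prop:S-energy}, \ref{prop:S-decay}, \ref{prop:KG-energy} and \ref{prop:KG-decay} show that \eqref{eq:boot} implies
\begin{equation}\label{eq:improved}
Z(T)\le C_0(\epsilon_0+\epsilon^2),
\end{equation}
with $C_0$ independent of $T$, $\epsilon$ and the data.

\begin{proof}[Proof of Theorem \ref{thm:main}, given these propositions]
Enlarge $C_0$ so that $C_0\ge1$ and $Z(0)\le C_0\epsilon_0$. Take $\epsilon=4C_0\epsilon_0$, with $\epsilon_0\le(4C_0)^{-2}$. Then \eqref{eq:improved} gives $Z(T)\le\epsilon/2$ whenever $Z(T)\le\epsilon$. By continuity, \eqref{eq:boot} holds for all $T<T_*$. Hence $T_*=\infty$, and \eqref{eq:decay} follows.

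By Propositions \ref{prop:S-energy} and \ref{prop:KG-energy}, $e^{-it\Delta}u(t)$ and $e^{-it\Lambda}V(t)$ converge in $H^N$ to limits $u_+$ and $V_+$, with errors $\lesssim\epsilon_0^2\jb{t}^{-3\delta/2}$. This gives \eqref{eq:scattering} with $u_\infty=e^{it\Delta}u_+$ and $v_\infty=\Re e^{it\Lambda}V_+$.
\end{proof}

From now on we assume \eqref{eq:boot}, and all times at which the solution is evaluated lie in $[0,T]$.

\subsection{Implications of the bootstrap assumption}

\begin{lemma}
We have
\begin{gather}
\|vu\|_{W^{N,q'}}+\|\rho\|_{W^{N,q'}}\lesssim\epsilon^2\jb{t}^{-\alpha}, \label{eq:p1}\\
\|vu\|_{W^{N,p'}}+\|\partial_t\rho\|_{W^{N-2,q'}}\lesssim\epsilon^2, \label{eq:p2}\\
\|u\nabla v\|_{L^2}\lesssim\epsilon^2\jb{t}^{-3/2}, \qquad \|vu\|_{L^{8/5}}\lesssim\epsilon^2\jb{t}^{-9/8}, \label{eq:p3}\\
\|\Lambda^{-2}\rho\|_{W^{1,q}}\lesssim\epsilon^2\jb{t}^{-1-6\delta}. \label{eq:p4}
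\end{gather}
\end{lemma}

\begin{proof}
Interpolation between $L^2$ and $L^q$ gives $\|v\|_{L^p}\lesssim\epsilon\jb{t}^{-\alpha}$, so \eqref{eq:p1} follows from \eqref{eq:KP}. The bound \eqref{eq:p2} follows from \eqref{eq:KP}, \eqref{eq:mass} and Sobolev embedding. By H\"older's inequality,
\[
\|vu\|_{L^2}+\|u\nabla v\|_{L^2}\lesssim\|u\|_{L^p}\|v\|_{W^{1,q}}\lesssim\epsilon^2\jb{t}^{-3/2}.
\]
Together with $\|vu\|_{L^{8/5}}\le\|vu\|_{L^1}^{1/4}\|vu\|_{L^2}^{3/4}$ and $\|vu\|_{L^1}\le\epsilon^2$, this proves \eqref{eq:p3}. Finally, $W^{2,p/2}\subset L^q$ because $3/2<p/2<q$. Thus $\|\Lambda^{-2}\rho\|_{W^{1,q}}\lesssim\|\rho\|_{W^{1,p/2}}\lesssim\|u\|_{W^{1,p}}^2$, which is \eqref{eq:p4}.
\end{proof}

\subsection{Contribution of the initial data}

We have $\jb{x}^{-1}\in L^r$ for every $r>3$. So H\"older's inequality gives $\|f\|_{W^{k,r}}\lesssim\|f\|_{H^k}+\|xf\|_{H^k}$ for $6/5<r\le2$ and integers $k\ge0$. We apply this to $u_0$, $v_0$ and $v_1$, and apply \eqref{eq:KP} to $|u_0|^2$. The result is
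\begin{equation}\label{eq:data}
\|u_0\|_{W^{1,p'}}+\|u_0\|_{L^{8/5}}+\|g_0\|_{W^{4,q'}}\lesssim\epsilon_0 .
\end{equation}

\section{Estimates for the Schr\"odinger part}\label{sec:S}

\subsection{Energy estimates}

\begin{proposition}\label{prop:S-energy}
For $t_1\le t_2$,
\[
\|e^{-it_2\Delta}u(t_2)-e^{-it_1\Delta}u(t_1)\|_{H^N}\lesssim\epsilon^2\jb{t_1}^{-3\delta/2}.
\]
In particular, $\|u(t)\|_{H^N}\lesssim\epsilon_0+\epsilon^2$.
\end{proposition}

\begin{proof}
Apply Lemma \ref{lem:strichartz} to \eqref{eq:duh-u}, using \eqref{eq:p1}.
\end{proof}

\subsection{Localization estimates}

Let $J=x+2it\nabla$. We use $J$ only to control the source $g=\mp\Lambda^{-2}\partial_t\rho$ in \eqref{eq:nf}.

\begin{proposition}\label{prop:loc}
We have $\|Ju(t)\|_{L^2}\lesssim\epsilon\jb{t}^{1/2}$ and
\begin{equation}\label{eq:g}
\|g(t)\|_{W^{4,q'}}=\|\partial_t\rho(t)\|_{W^{2,q'}}\lesssim\epsilon^2\jb{t}^{-1-\delta/2}.
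\end{equation}
\end{proposition}

\begin{proof}
Testing \eqref{eq:mass} against $|x|^2/(1+\mu|x|^2)$ and letting $\mu\to0^+$ shows that $xu\in L^\infty([0,T];L^2)$, so the same is true of $Ju$. Since $J$ commutes with $i\partial_t+\Delta$,
\[
(i\partial_t+\Delta-v)Ju=2it\,u\nabla v .
\]
The potential $v$ is real and bounded. The $L^2$ energy estimate and \eqref{eq:p3} therefore give
\[
\|Ju(t)\|_{L^2}\le\|xu_0\|_{L^2}+2\int_0^ts\|(u\nabla v)(s)\|_{L^2}\,ds\lesssim\epsilon\jb{t}^{1/2}.
\]

For $t\le1$, \eqref{eq:g} follows from \eqref{eq:p2}, so let $t\ge1$. From the definition of $J$,
\[
\Re(\bar uJu)=x\rho-2t\Im(\bar u\nabla u), \qquad
2\Re(\nabla\bar u\cdot Ju)=x\cdot\nabla\rho .
\]
Taking the divergence of the first identity and using \eqref{eq:mass}, we find
\[
t\,\partial_t\rho=\dv\Re(\bar uJu)-2\Re(\nabla\bar u\cdot Ju)-3\rho .
\]
Since $1/q'=1/p+1/2$, H\"older's inequality yields
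\[
\|\partial_t\rho\|_{W^{-1,q'}}\lesssim t^{-1}\|u\|_{W^{1,p}}\big(\|Ju\|_{L^2}+\|u\|_{L^2}\big)\lesssim\epsilon^2t^{-1-3\delta}.
\]
Now interpolate with the $W^{N-2,q'}$ bound in \eqref{eq:p2}, using \eqref{eq:interp} with $\theta=3/(N-1)\le2\delta$. This proves \eqref{eq:g}, because $(1+3\delta)(1-2\delta)\ge1+\delta/2$.
\end{proof}

\subsection{Decay estimates}

\begin{proposition}\label{prop:S-decay}
We have $\|u(t)\|_{W^{1,p}}\lesssim(\epsilon_0+\epsilon^2)\jb{t}^{-\alpha}$.
\end{proposition}

\begin{proof}
Let $a>0$. By \eqref{eq:disp-S} and \eqref{eq:p2},
\begin{equation}\label{eq:high}
\|e^{ia\Delta}(vu)(s)\|_{W^{N,p}}\lesssim\epsilon^2a^{-\alpha}.
\end{equation}
We claim that also
\begin{equation}\label{eq:claim}
\|e^{ia\Delta}(vu)(s)\|_{L^p}\lesssim\epsilon^2a^{-\alpha}\jb{s}^{-1-\delta}.
\end{equation}
In view of \eqref{eq:high}, we may assume $s\ge1$. Write $v=\Re\tV\pm\Lambda^{-2}\rho$ as in \eqref{eq:nf}. For the second term, \eqref{eq:disp-S} and \eqref{eq:p4} give
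\[
\|e^{ia\Delta}(u\Lambda^{-2}\rho)(s)\|_{L^p}
\lesssim a^{-\alpha}\|u(s)\|_{L^2}\|\Lambda^{-2}\rho(s)\|_{L^q}
\lesssim\epsilon^3a^{-\alpha}s^{-1-6\delta}.
\]
For the first term, substitute \eqref{eq:duh-u} for $u(s)$ and \eqref{eq:nf} for $\tV(s)$. Proposition \ref{prop:bilinear} applies to each product of free waves. It applies to the complex conjugate of $\tV$ as well, since $\overline{e^{i\tau\Lambda}g}=e^{-i\tau\Lambda}\bar g$. By Minkowski's inequality,
\begin{align*}
\|e^{ia\Delta}(u\Re\tV)(s)\|_{L^p}
\lesssim a^{-\alpha}
&\Big(s^{-A}\|u_0\|_{L^{8/5}}+\int_0^s(s-s')^{-A}\|(vu)(s')\|_{L^{8/5}}\,ds'\Big)\\
\times&\Big(s^{-B}\|g_0\|_{W^{4,q'}}+\int_0^s(s-s')^{-B}\|g(s')\|_{W^{4,q'}}\,ds'\Big).
\end{align*}
By \eqref{eq:data}, \eqref{eq:p3}, \eqref{eq:g} and \eqref{eq:conv}, the two factors in parentheses are $\lesssim\epsilon s^{-A}$ and $\lesssim\epsilon s^{-B}$. The claim follows from \eqref{eq:AB}.

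Interpolate between \eqref{eq:claim} and \eqref{eq:high}, using \eqref{eq:interp} with $\theta=1/N\le\delta/2$. Since $(1+\delta)(1-\delta/2)\ge1+\delta/4$, we get
\[
\|e^{ia\Delta}(vu)(s)\|_{W^{1,p}}\lesssim\epsilon^2a^{-\alpha}\jb{s}^{-1-\delta/4}.
\]
Taking $a=t-s$ and using \eqref{eq:conv}, we see that the integral in \eqref{eq:duh-u} is $\lesssim\epsilon^2\jb{t}^{-\alpha}$ in $W^{1,p}$. Finally, $\|e^{it\Delta}u_0\|_{W^{1,p}}\lesssim\epsilon_0\jb{t}^{-\alpha}$, by \eqref{eq:disp-S} and \eqref{eq:data} for $t\ge1$ and by Sobolev embedding for $t\le1$.
\end{proof}

\section{Estimates for the Klein-Gordon part}\label{sec:KG}

\subsection{Energy estimates}

\begin{proposition}\label{prop:KG-energy}
For $t_1\le t_2$,
\[
\|e^{-it_2\Lambda}V(t_2)-e^{-it_1\Lambda}V(t_1)\|_{H^N}\lesssim\epsilon^2\jb{t_1}^{-3\delta/2}.
\]
In particular, $\|V(t)\|_{H^N}\lesssim\epsilon_0+\epsilon^2$.
\end{proposition}

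\begin{proof}
Apply Lemma \ref{lem:strichartz} to \eqref{eq:duh-V}, using \eqref{eq:p1}.
\end{proof}

\subsection{Decay estimates}

\begin{proposition}\label{prop:KG-decay}
We have $\|V(t)\|_{W^{1,q}}\lesssim(\epsilon_0+\epsilon^2)\jb{t}^{-\beta}$.
\end{proposition}

\begin{proof}
By \eqref{eq:nf} and \eqref{eq:disp-KG},
\[
\|V(t)\|_{W^{1,q}}\lesssim\|\Lambda^{-2}\rho(t)\|_{W^{1,q}}
+\jb{t}^{-\beta}\|g_0\|_{W^{3,q'}}
+\int_0^t(t-s)^{-\beta}\|g(s)\|_{W^{3,q'}}\,ds .
\]
We bound the first term by \eqref{eq:p4}, the second by \eqref{eq:data}, and the third by \eqref{eq:g} and \eqref{eq:conv}.
\end{proof}

This establishes \eqref{eq:improved} and completes the proof of Theorem \ref{thm:main}.

\end{document}
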